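\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\qedsymbol}{QED}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\xV}{\mathbf x}
\newcommand{\fe}{f_{\rm e}}
\newcommand{\fm}{f_{\rm m}}
\newcommand{\sB}{s_{\rm b}}
\newcommand{\sF}{s_{\rm f}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\om}{\omega}

\begin{document}

\title{BOUND STATES AND SOLITON RESOLUTION IN\\ GYROSCOPIC LORENTZ ELECTRODYNAMICS\\ WITH GENERAL CHARGE AND MASS PROFILES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A relativistic spinning charge at rest, coupled to the Maxwell field, is studied for all finite energy data, without symmetry or smallness assumptions. For arbitrary charge and mass profiles, every solution splits in the global energy norm into a free wave and a part that approaches a compact set of bound states. All bound states are quasi-periodic. If no finitely generated subgroup of $\R$ contains infinitely many zeros of the magnetic form factor, then the bound states of nonzero spin are solitons and uniform precessions, and each solution of nonzero spin tends to one of them modulo rotations. This condition holds for generic profiles, for the shell and for the uniform ball. For piecewise polynomial profiles it fails only if the zeros contain an infinite arithmetic progression, and an example with breathers shows that it cannot be omitted. Except for finitely many values of the spin, a solution that approaches the solitons converges to a single one, exponentially fast if the initial radiation has compact support.
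\end{abstract}

\section{Introduction}

In the Lorentz electrodynamics (LED) of Appel and Kiessling \cite{AK1}, a rigid charge with relativistic rotational inertia interacts with the Maxwell field. Holding its center at rest gives \emph{gyroscopic} LED. In \cite{AK2} they proved that this system is globally well-posed and that it relaxes exponentially to a stationary state, the soliton. Their relaxation result assumes rotation-reflection symmetric data, compactly supported radiation, and a self-interaction that is small compared with the bare inertia. They asked what happens without smallness and without symmetry.

Later work has concentrated on the semi-relativistic model, whose bare moment of inertia is constant \cite{Spohn}. Imaikin, Komech and Spohn \cite{IKS} proved scattering for small charge. Kunze \cite{Kunze}, and then Kopylova and Komech \cite{KK}, treated large charge and decaying data. They exclude a countable set of bare masses and assume that no zero of the form factor is a nontrivial sum of two others. Soliton asymptotics for a particle that also moves are studied in \cite{Kop}. The difficulty at large charge has been known since Schott \cite{Schott}: a charge can oscillate without radiating at the zeros of its form factor.

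Call a charge profile \emph{non-arithmetic} if every finitely generated subgroup of $\R$ contains only finitely many of these zeros. We prove the following for the relativistic model, for every bare mass and all data of finite energy.

\begin{itemize}
\item For \emph{every} profile, the solution minus a free wave approaches a compact set of quasi-periodic bound states. Their frequencies are generated by the finitely many zeros below an explicit cutoff (Theorem~\ref{T1}).
\item For non-arithmetic profiles and nonzero spin, it tends modulo rotations to one soliton or one uniform precession. Under axial symmetry it converges to a soliton (Theorem~\ref{T2}).
\item Outside a finite set of spins, attraction to the solitons implies convergence to a single soliton. The rate is exponential for compactly supported radiation (Theorem~\ref{T3}).
\item The shell, the uniform ball and generic profiles are non-arithmetic. A piecewise polynomial profile is non-arithmetic exactly when its zeros contain no infinite arithmetic progression (Propositions~\ref{Ppoly} and~\ref{Pgen}).
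\end{itemize}

One might hope for Theorem~\ref{T2} with no condition on the profile. That statement is false, even under axial symmetry: the density $-1/|\xV|$ on a ball carries breathers (Proposition~\ref{Pbr}).

Several tools are borrowed. We use a translation representation in the sense of Lax and Phillips \cite{LP}, and the finiteness of the radiated energy as in \cite{KSK,Kunze}. The comparison of top frequencies follows the use of Titchmarsh's theorem in \cite{KoKo}, and the notion of determining modes comes from Foias and Prodi \cite{FP}. The main new steps are Proposition~\ref{Pdet}, which confines the frequencies to a finitely generated group, and Proposition~\ref{Pfin}, which classifies the bound states with finitely many frequencies whatever additive relations these satisfy.

\section{Notation}

The speed of light is $1$. We write $\hat f(\nu)=\int f(t)e^{-i\nu t}\dd t$. The dot product on $\C^3$ is bilinear. In right-handed coordinates we put $a_+=a_1+ia_2$, so that
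\begin{equation}\label{cross}
(a\times b)_+=i(a_3b_+-a_+b_3).
\end{equation}
For almost periodic functions, and the classical theorems about them used below, see \cite{LZ}. The coefficient of $e^{i\nu t}$ in $f$ is $f_\nu$, and $\nu$ is a \emph{frequency} of $f$ if $f_\nu\ne0$. A \emph{trigonometric polynomial} has finitely many real frequencies, and $\deg f$ is the largest, with $\deg0=-\infty$. Degrees add under multiplication of scalar polynomials. Hence one of constant modulus is a monomial. A real one of degree $\le0$ is constant.

The charge density $\fe\le0$ and the bare mass density $\fm\ge0$ are nonzero, finite, rotation invariant measures on $\{0<|\xV|\le R\}$. Let $q$ be the radial distribution of $-\fe$, with total mass $e$. With $j_1(x)=(\sin x-x\cos x)/x^2$, the \emph{magnetic form factor} and its zero set are
\[
g(\nu)=\int r\,j_1(\nu r)\,q(\dd r),\qquad Z=\{\nu\in\R\setminus\{0\}:\ g(\nu)=0\}.
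\]
The function $g$ is odd and entire, and $j_1>0$ on $(0,\pi]$. So $Z=-Z$ is closed and discrete, and
\begin{equation}\label{gap}
Z\cap[-1/R,1/R]=\emptyset .
\end{equation}
The profile is \emph{non-arithmetic} if $Z\cap\Gamma$ is finite for every finitely generated subgroup $\Gamma\subset\R$.

\section{The Cauchy problem at finite energy}

\subsection{Bare spin and angular velocity}

Let $\zeta$ be the distance to a fixed axis through the origin, and put
\[
\cI(\rho)=\int\frac{\zeta^2}{\sqrt{1-\rho\zeta^2}}\,\dd\fm\quad(-\infty<\rho<R^{-2}),\qquad I_0=\cI(0),\qquad F(w)=w\,\cI(w^2).
\]
The bare spin at angular velocity $\om$ is $\sB=\cI(|\om|^2)\om$. On $[0,1/R)$ the function $\cI(w^2)$ is strictly convex, and $F'(w)=\int\zeta^2(1-w^2\zeta^2)^{-3/2}\dd\fm$ increases strictly from $I_0$, with $F''>0$ for $w>0$.

Let $s^\sharp=F(1/R-)\le\infty$. As in \cite{AK2}, define $w(p)=F^{-1}(p)$ for $p<s^\sharp$ and $w(p)=1/R$ for $p\ge s^\sharp$. Put $I(p)=p/w(p)\ge I_0$, with $I(0)=I_0$. Then
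\[
\om=W(\sB):=\frac{\sB}{I(|\sB|)}=\nabla\cM(\sB),\qquad \cM(\sB)=\int_0^{|\sB|}w(p)\,\dd p ,\qquad |W|\le 1/R .
\]

\begin{lemma}\label{LW}
$W$ is Lipschitz, and $(a-b)\cdot(W(a)-W(b))\ge I_0|W(a)-W(b)|^2$.
\end{lemma}

\begin{proof}
Off the sphere $|\sB|=s^\sharp$ the derivative $DW$ is symmetric, with eigenvalues $w',1/I,1/I$ in $[0,1/I_0]$. Hence $W(a)-W(b)=A(a-b)$ for a symmetric matrix $0\le A\le1/I_0$. Such a matrix satisfies $I_0A^2\le A$.
\end{proof}

\subsection{Evolution equations}

Subtract the static Coulomb field. What remains is a pair $X=(E,B)$ of divergence-free $L^2$ fields. These pairs form a real Hilbert space $\cH$ with $\|X\|^2=\frac1{4\pi}\int(|E|^2+|B|^2)$. The free Maxwell group is $U(t)=e^{t\Lambda}$, where $\Lambda(E,B)=(\nabla\times B,-\nabla\times E)$.

For $a\in\R^3$ let $\beta a=(0,B_a)$ be the static field with $\nabla\times B_a=4\pi\fe\,a\times\xV$. Explicitly, $-B_a$ is the divergence-free part of $Q(|\xV|)a$, where
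\[
Q(x)=\int_{[x,R]}\frac{q(\dd r)}r\le\frac ex .
\]
Thus $\beta a\in\cH$. The field spin $\sF=\int\xV\times A\,\dd\fe$, where $B=\nabla\times A$, equals $\beta^*X$. It depends only on $B$ in the ball $|\xV|\le R$. In terms of the canonical spin $s=\sB+\sF$, the equations of \cite[Section 5]{AK2} read
\begin{equation}\label{sys}
\dot X=\Lambda(X-\beta\om),\qquad \dot s=\om\times s,\qquad \om=W(s-\beta^*X).
\end{equation}
A \emph{solution} is a continuous curve in $\cH\times\R^3$ satisfying \eqref{sys} weakly. Time reversal allows us to consider only $t\ge0$.

As in \cite{IKS}, data with $E$ odd and $B$ even keep this parity. The force and the spin-orbit tensor in the world-line equation of \cite{AK2} then have odd integrands and vanish. All bound states below have this parity.

\subsection{Reduction to a line}

Put $\phi(x)=xQ(|x|)/\sqrt3$. This function is odd, bounded and supported in $[-R,R]$. It has bounded variation, because $\int_0^RQ\,\dd x=\int x\,|\dd Q|=e$. So $\phi'$ is a finite measure. Fubini's theorem gives $\hat\phi=-2ig/\sqrt3$. Let
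\[
C(t)=\int\phi(x)\phi(x-t)\,\dd x,\qquad \kappa=C(0)>0,\qquad C_+=C\,1_{[0,\infty)} .
\]

\begin{lemma}\label{Lline}
Let $\cH_1$ be the closed span of the fields $U(t)\beta a$. There is an isometry of $\cH_1$ onto $L^2(\R;\R^3)$ that takes $U(t)\beta a$ to $\phi(\cdot-t)a$.
\end{lemma}

\begin{proof}
The spatial Fourier transform of $\fe\,a\times\xV$ is $ig(|\mathbf k|)\,a\times\mathbf k/|\mathbf k|$. Plancherel's theorem gives
\[
\langle U(t)\beta a,\beta b\rangle=\frac4{3\pi}\,a\cdot b\int_0^\infty g(k)^2\cos kt\,\dd k=C(t)\,a\cdot b .
\]
So the map preserves inner products. It is onto because $\hat\phi\ne0$ almost everywhere.
\end{proof}

We identify the two spaces. Spatial rotations act on $L^2(\R;\R^3)$ by rotating the values. The component of $X$ in $\cH_1^\perp$ evolves freely and does not affect the particle. The component $Y\in\cH_1$ satisfies
\begin{equation}\label{line}
\partial_tY+\partial_xY=\phi'\om,\qquad \sF=\int\phi\,Y\,\dd x .
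\end{equation}

Let $K(t)=-C'(t)=\int\phi(\xi+t)\,\phi'(\dd\xi)$ for $t>0$, and $K=0$ for $t<0$. This is the self-interaction kernel of \cite{AK2}. It has bounded variation and support in $[0,2R]$. From $2\operatorname{Re}\hat C_+=|\hat\phi|^2$ we get
\begin{equation}\label{Khat}
\hat K(\nu)=\kappa-i\nu\hat C_+(\nu),\qquad \operatorname{Im}\hat K(\nu)=-\tfrac23\nu g(\nu)^2,\qquad \hat C_+(0)=0 .
\end{equation}
In particular $\hat K$ is real and even on $Z\cup\{0\}$. It tends to $0$ at infinity.

\subsection{Global well-posedness and the outgoing wave}

For a bounded function $\om$ define the \emph{emitted signal} and the \emph{near field} by
\[
\psi(t)=\int\om(t+\xi)\,\phi'(\dd\xi),\qquad Y_\om(t,x)=1_{\{|x|\le R\}}\int_{\xi\le x}\om(t-x+\xi)\,\phi'(\dd\xi).
\]
When $\om$ comes from a forward solution, we extend it by zero to $t<0$.

\begin{proposition}\label{Pwp}
Every datum $(X_0,s_0)\in\cH\times\R^3$ launches a unique global solution. The quantities $\sigma=|s|$ and $\mathcal E=\frac12\|X\|^2+\cM(\sB)$ are conserved, $\sB$ is bounded, and $\dot s_{\rm b}\in L^\infty+L^2$. Moreover $\psi\in L^2$, and there is $X_+\in\cH$ such that
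\begin{equation}\label{out}
\|X(t)-Y_\om(t)-U(t)X_+\|=\|\psi\|_{L^2(t-R,\infty)}\qquad(t\ge0).
\end{equation}
\end{proposition}

\begin{proof}
Put $y(\tau)=Y(0,-\tau)$. For given continuous $\om$, the solution of \eqref{line} in $C([0,\infty);L^2)$ is
\begin{equation}\label{Ysol}
Y(t,x)=y(t-x)+\int_{\xi\le x}\om(t-x+\xi)\,\phi'(\dd\xi).
\end{equation}
Hence \eqref{sys} is equivalent to the Volterra system
\begin{equation}\label{Volt}
\dot s=\om\times s,\qquad \sB=s-K*\om-h,\qquad \om=W(\sB),
\end{equation}
where $h(t)=\beta^*U(t)X_0=(\phi*y)(t)$ belongs to $H^1(\R)$. Since $W$ is bounded and Lipschitz and $|s|$ is conserved, Picard iteration gives a unique global continuous solution. The functions $s$ and $K*\om$ are bounded and Lipschitz. This gives the assertions on $\sB$.

The field $\tilde X=X-\beta\om$ satisfies $\partial_t\tilde X=\Lambda\tilde X-\beta\dot\om$. So $\frac{\dd}{\dd t}\frac12\|\tilde X\|^2=-\dot\om\cdot(\sF-\kappa\om)$. Since $\frac12\|X\|^2=\frac12\|\tilde X\|^2+\om\cdot\sF-\frac\kappa2|\om|^2$, we obtain
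\[
\frac{\dd}{\dd t}\tfrac12\|X\|^2=\om\cdot\dot s_{\rm f}=-\om\cdot\dot s_{\rm b}=-\frac{\dd}{\dd t}\cM(\sB).
\]

For $x>R$, \eqref{Ysol} reads $Y(t,x)=(y+\psi)(t-x)$. Thus $\int_{-\infty}^{t-R}|y+\psi|^2\le2\mathcal E$ for all $t$, and $\psi\in L^2$. Let $X_+$ have the component $(y+\psi)(-x)$ in $\cH_1$ and the same component as $X_0$ in $\cH_1^\perp$. The difference in \eqref{out} is then $-\psi(t-x)1_{\{x\le R\}}$.
\end{proof}

\section{Bound states}

A \emph{bound state} is a pair $(s,\om)$ of bounded continuous functions on $\R$ such that
\begin{equation}\label{bs}
\dot s=\om\times s,\qquad \om=W(\sB),\qquad \sB=s-K*\om,\qquad \psi\equiv0 .
\end{equation}
Such a pair is Lipschitz, and $(Y_\om(t),s(t))$ solves \eqref{sys} for all $t$ without emitting anything. Let $\mathcal B_\sigma\subset\cH\times\R^3$ be the set of states $(Y_\om(0),s(0))$ of bound states with $|s|=\sigma$.

\subsection{Determining frequencies}

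Fix $N>0$ so large that
\begin{equation}\label{N}
\sup_{|\nu|>N}|\hat K(\nu)|+\frac{2\|K\|_1}{RN}<I_0 .
\end{equation}
Let $\Gamma_N$ be the group generated by the finite set $Z\cap[-N,N]$.

\begin{proposition}\label{Pdet}
In every bound state $\om$ is almost periodic, with frequencies in $(Z\cup\{0\})\cap\Gamma_N$.
\end{proposition}

\begin{proof}
The Fourier transform of $\phi'$ is a multiple of $\nu g(\nu)$. So $\psi\equiv0$ implies that the distribution $\hat\om$ is supported in $Z\cup\{0\}$. If $\hat\chi\in C_c^\infty$, then $\chi*\om$ is bounded and its transform has finite support, so it is a trigonometric polynomial. Since $\om$ is uniformly continuous, it is a uniform limit of such polynomials. Hence $\om$ and $\dot s=\om\times(K*\om)$ are almost periodic. By the Bohl--Bohr theorem, so are $s$ and $\sB$.

Consider two bound states whose angular velocities have the same coefficients for $|\nu|\le N$. Denote differences by $\delta$, mean values by $\langle\cdot\rangle$, and the mean square norm by $\|\cdot\|_2$. From $\dot s=\om\times(K*\om)$ we get $\|\delta\dot s\|_2\le2R^{-1}\|K\|_1\|\delta\om\|_2$. Lemma~\ref{LW} and Parseval's identity give
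\begin{align*}
I_0\|\delta\om\|_2^2&\le\langle\delta s\cdot\delta\om\rangle-\langle(K*\delta\om)\cdot\delta\om\rangle\\
&\le N^{-1}\|\delta\dot s\|_2\|\delta\om\|_2+\sup_{|\nu|>N}|\hat K(\nu)|\,\|\delta\om\|_2^2 .
\end{align*}
By \eqref{N}, $\delta\om=0$.

Suppose now that $\om$ has a frequency $\nu_*\notin\Gamma_N$. Choose a character $\chi$ of the discrete group $\R$ that is trivial on $\Gamma_N$ and has $\chi(\nu_*)\ne1$. By Kronecker's theorem there are times $t_j$ with $e^{i\nu t_j}\to\chi(\nu)$ for all $\nu\in Z$. A subsequence of the translates $(s,\om)(t_j+\cdot)$ converges uniformly to a bound state whose angular velocity has coefficients $\chi(\nu)\om_\nu$. These agree with $\om_\nu$ for $|\nu|\le N$ but not for $\nu=\nu_*$, a contradiction.
\end{proof}

\subsection{Solitons and uniform precessions}

A \emph{soliton} is a bound state with constant $\om$; its field is $\beta\om$. A \emph{uniform precession} is a bound state such that, in suitable coordinates, $\om_3$ is constant and $\om_+=ae^{i\nu t}$ with $a>0$ and $0<\nu\in Z$.

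\begin{lemma}\label{Lprec}
{\rm(a)} If a bound state has constant $\om_3$ and $\om_+=ae^{i\nu t}$, with $a\in\C$ and $\nu\in\R$, then $p=|\sB|$ is constant. With $I=I(p)$,
\begin{equation}\label{sprec}
s_3=(I+\kappa)\om_3,\qquad s_+=(I+\hat K(\nu))\om_+ .
\end{equation}
{\rm(b)} Each $s\in\R^3$ is the spin of exactly one soliton.

\noindent{\rm(c)} The uniform precessions are given by the solutions of
\begin{equation}\label{prec}
\nu\,(I(p)+\hat K(\nu))=\om_3\,(\hat K(\nu)-\kappa),\qquad a^2+\om_3^2=w(p)^2,\qquad a>0,\quad 0<\nu\in Z .
\end{equation}
For each $\sigma>0$ there are at most countably many, up to rotations.
\end{lemma}

\begin{proof}
(a) If $\om=0$ then $\sB=0$. Otherwise write $\sB=I(t)\om$. If $a\ne0$ then $\nu\in Z\cup\{0\}$, so $\hat K(\nu)$ is real. In either case $\om\cdot(K*\dot\om)=0$. Thus $0=\om\cdot\dot s=\dot I|\om|^2$, and \eqref{sprec} follows.

(b) The function $p+\kappa w(p)$ increases strictly from $0$ to $\infty$.

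(c) By \eqref{cross} and \eqref{sprec}, the equation $\dot s=\om\times s$ is equivalent to the first equation in \eqref{prec}. Put $k=\hat K(\nu)$ and $\rho=w(p)^2$. We have $k\ne\kappa$, since $I+\kappa>0$. So $\nu$ and $p$ determine $\om_3$ and $a$, and eliminating these gives
\[
\sigma^2=(I+k)^2\Big(\rho+\nu^2\,\frac{2I+\kappa+k}{\kappa-k}\Big).
\]
For $p\ge s^\sharp$ this is a cubic equation for $I$. For $p<s^\sharp$ we have $I=\cI(\rho)$. The right side is then analytic on $(-\infty,R^{-2})$ and nonpositive for very negative $\rho$. Hence it equals $\sigma^2>0$ at only countably many points.
\end{proof}

By (c), precessions exist if and only if there are $p>0$ and $0<\nu\in Z$ with
\begin{equation}\label{crit}
\nu\,|I(p)+\hat K(\nu)|<w(p)\,|\kappa-\hat K(\nu)| .
\end{equation}
If $\hat K\le0$ at some point of $Z$, this can be arranged by scaling $\fm$. To compute $\hat K$ on $Z$, insert $\om=e^{i\nu t}$ in $Y_\om$ and note that $e^{-i\nu x}$ is orthogonal to $\phi$. This gives
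\begin{equation}\label{Kcomp}
\hat K(\nu)=\int\phi\,V\,\dd x\quad\text{for any solution of }\ V'+i\nu V=\phi'\ \text{ on }(-R,R),\qquad\nu\in Z .
\end{equation}
For the shell of radius $R$, $\phi$ is linear on $(-R,R)$ and $V$ can be taken constant. So $\hat K=0$ on $Z$ in that case.

\medskip\noindent\textbf{Remark.} The first equation in \eqref{prec} also produces precessions when $I$ is constant and $\om$ is unrestricted. The relaxation theorem of \cite{Kunze}, in the form quoted in \cite{KK}, therefore appears to need a further restriction on the data. Nothing here relies on it.

\subsection{Bound states with finitely many frequencies}

\begin{proposition}\label{Pfin}
If the angular velocity of a bound state is a trigonometric polynomial, then $|\om|$ is constant. If also $\sigma>0$, the bound state is a soliton or a uniform precession.
\end{proposition}

\begin{proof}
The functions $K*\om$ and $\dot s=\om\times(K*\om)$ are trigonometric polynomials. Since $s$ is bounded, so are $s$ and $\sB$.

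\smallskip\emph{Step 1: $|\om|$ is constant.} Put $\rho=|\om|^2$ and $P=|\sB|^2$, so that $\rho=w(\sqrt P)^2$. Suppose that $\rho$ is not constant. Both functions are restrictions of real trigonometric polynomials on a torus to a dense line, and the relation between them extends to the torus by continuity. The closed one-parameter subgroups have dense union, so $\rho$ is nonconstant on one of them. Restricting to it, we may regard $\rho$ and $P$ as Laurent polynomials in $z$ that are real on $|z|=1$. Both are nonconstant.

Thus $P$ has poles at $0$ and at $\infty$, so $z$ and $1/z$ are integral over $\C[P]$. Hence so is $\rho$: there are polynomials $c_j$ with
\[
\rho^m+\sum_{j<m}c_j(P)\rho^j=0 .
\]
On an interval of values $\rho<R^{-2}$ we have $P=G(\rho):=\rho\,\cI(\rho)^2$. By analyticity, $\rho^m+\sum_{j<m}c_j(G(\rho))\rho^j=0$ for all $\rho<R^{-2}$. But $|G(\rho)|\le(\int\zeta\,\dd\fm)^2$ for $\rho<0$. Letting $\rho\to-\infty$ gives a contradiction.

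\smallskip\emph{Step 2: adapted coordinates.} Let $\sigma>0$, and put $n=s/\sigma$ and $\lambda=\om\cdot n$. Then
\begin{equation}\label{omn}
\om=\lambda n+n\times\dot n,\qquad \lambda^2+|\dot n|^2=\rho .
\end{equation}
If $n$ is constant, so are $\lambda$ and $\om$. Otherwise let $D=\deg n>0$. Since $n\cdot n=1$, we have $n_D\cdot n_D=0$. So we can choose coordinates in which $n_D$ is a multiple of $(1,-i,0)$. Then $\deg n_+=D$ and $d:=\deg n_3<D$.

If $n_3$ is constant, then $|n_+|$ is constant and $n_+$ is a monomial. By \eqref{omn}, $\lambda$ and $\om_3$ are constant and $\om_+=ae^{iDt}$. By \eqref{sprec}, $a\neq0$, so this is a uniform precession. It remains to rule out $d>0$, which we assume from now on.

\smallskip\emph{Step 3: the reflected angular velocity.} Put $\om'=-\lambda n+n\times\dot n$. Then $|\om'|^2=\rho$ and $\dot n=\om'\times n$. By \eqref{cross},
\[
\om_++\om'_+=2i(n_3\dot n_+-n_+\dot n_3).
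\]
This has degree exactly $D+d$, because $d\ne D$. The Gram determinant of $(1,i,0)$, $n$ and $\dot n$ gives $(n\times\dot n)_+^2=-n_+^2|\dot n|^2-\dot n_+^2$. Therefore
\[
\om_+\om'_+=-\rho\,n_+^2-\dot n_+^2 ,
\]
which has degree at most $2D$. So one of $\om_+,\om'_+$ has degree at least $D+d$, and the other has degree at most $D-d$.

Let $\om^*\in\{\om,\om'\}$ be the vector with $\deg\om^*_+\le D-d$. From $\dot n_+=i(\om_3^*n_+-\om_+^*n_3)$ we get $\deg\om_3^*\le0$. Hence $\om^*_3$ and $|\om^*_+|$ are constant, and $\om^*_+=ae^{i\mu t}$. Here $a\ne0$, since $n_3$ is not constant. Lemma~\ref{Lprec}(a) excludes $\om^*=\om$ for the same reason. So $\om^*=\om'$ and $\deg\om_+>D$.

We have $\sB=I(t)\om$, where $I=\sB\cdot\om/\rho$ is a real trigonometric polynomial. If $I$ were not constant, then $\sigma n_+=I\om_++K*\om_+$ would have degree larger than $\deg\om_+>D$. So $I$ is constant, and
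\begin{equation}\label{par}
\sigma n_\nu=(I+\hat K(\nu))\,\om_\nu\qquad\text{for all }\nu .
\end{equation}
In particular, the frequencies of $n$ lie in $Z\cup\{0\}$.

\smallskip\emph{Step 4: the contradiction.} Define the real vector $m$ by $m_+=e^{-i\mu t}n_+$ and $m_3=n_3$. It satisfies $\dot m=b\times m$ with $b=\om'(0)-\mu e_3$. So $m$ moves uniformly on a circle about $b$, and $|b|=d$. Since $a\ne0$, this circle is not horizontal. Its horizontal projection is then not a circle, so both $d$ and $-d$ are frequencies of $m_+$.

The frequencies of $n_+$ are therefore $\mu+d$, $\mu-d$ and possibly $\mu$. In particular $\mu=D-d>0$, and
\[
|\mu-d|=\big|\,|\mu e_3|-|b|\,\big|\le|\om'(0)|\le1/R .
\]
By \eqref{gap}, $\mu=d$. So the lowest frequency of $n_+$ is $0$.

Next, $-\lambda=\om'\cdot n=b\cdot m+\mu n_3$, and $b\cdot m$ is constant. So the lowest frequency of $\lambda$ is $-d$. It follows that $-d$ is a frequency of $\om_+=\om'_++2\lambda n_+$ but not of $n_+$. By \eqref{par}, $I+\hat K(-d)=0$, and hence $n_{-d}=0$. But $-d$ is a frequency of $n_3$. This contradiction completes the proof.
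\end{proof}

\section{Scattering without symmetry or smallness}

\subsection{Resolution into a bound state and a free wave}

For a solution of \eqref{sys}, let $\Omega$ be the set of limit points in $\cH\times\R^3$, as $t\to\infty$, of
\begin{equation}\label{curve}
\big(X(t)-U(t)X_+,\ s(t)\big).
\end{equation}

\begin{theorem}\label{T1}
Let $\fe$, $\fm$ and the finite energy data be arbitrary. Then $\Omega$ is a nonempty compact connected subset of $\mathcal B_\sigma$, and the distance from \eqref{curve} to $\Omega$ tends to zero. Every bound state is quasi-periodic, and the frequencies of its angular velocity lie in $(Z\cup\{0\})\cap\Gamma_N$.
\end{theorem}

\begin{proof}
By Proposition~\ref{Pwp}, $s$ and $\om$ are bounded and uniformly continuous on $[0,\infty)$. So each sequence $t_j\to\infty$ has a subsequence along which $(s,\om)(t_j+\cdot)$ converges locally uniformly. Since $h(t)\to0$ and $\psi\in L^2$, the limit satisfies \eqref{bs}. The near fields $Y_\om(t_j)$ converge in $L^2$. By \eqref{out}, the continuous curve \eqref{curve} therefore has compact closure, and its limit points lie in $\mathcal B_\sigma$. The limit set of such a curve is nonempty, compact, connected and attracting. The last assertion follows from Proposition~\ref{Pdet}.
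\end{proof}

\begin{theorem}\label{T2}
Let the charge profile be non-arithmetic, or assume merely that $Z\cap\Gamma_N$ is finite. Let $\fm$ and the finite energy data be arbitrary.

\noindent{\rm(a)} If $\sigma>0$, there are a state $(X_*,s_*)$ of a soliton or of a uniform precession, and rotations $O(t)\in SO(3)$, such that
\[
\|X(t)-O(t)X_*-U(t)X_+\|+|s(t)-O(t)s_*|\longrightarrow0\qquad(t\to\infty).
\]
In particular, $|\om(t)|$ and $|\sB(t)|$ converge.

\noindent{\rm(b)} If the data are invariant under rotations about an axis, then for any $\sigma\geq0$ the curve \eqref{curve} converges to the soliton with spin $s_0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{Pdet}, Proposition~\ref{Pfin} applies to every bound state.

(a) By Lemma~\ref{Lprec}, $\mathcal B_\sigma$ is a countable union of $SO(3)$ orbits. The orbit space of $\cH\times\R^3$ is a metric space. The image of $\Omega$ in it is connected and countable, hence a point.

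(b) By uniqueness, $\om(t)$ and $s(t)$ stay parallel to the axis, so $s(t)=s_0$. In each limiting bound state $\om$ is continuous, parallel to the axis and of constant length. It is therefore constant, and Lemma~\ref{Lprec}(b) identifies the limit.
\end{proof}

\subsection{Convergence to a single soliton, and its rate}

Given $\sigma\ge0$, let $p$ solve $p+\kappa w(p)=\sigma$. Call $\sigma$ \emph{resonant} if $p=s^\sharp$, or if some $\nu\in Z$ satisfies
\begin{equation}\label{res}
1+w'(p)\hat K(\nu)=0\qquad\text{or}\qquad \nu\,(I(p)+\hat K(\nu))=w(p)\,(\hat K(\nu)-\kappa).
\end{equation}

\begin{lemma}\label{Lres}
Only finitely many $\sigma$ are resonant.
\end{lemma}

\begin{proof}
We have $w'\le1/I_0$, $I\ge I_0$, $w\le1/R$ and $\hat K(\nu)\to0$. So only finitely many $\nu\in Z$ can occur in \eqref{res}. Fix one of them. The first equation has at most one solution $p$, since $F'$ is strictly increasing. The second has at most two with $p<s^\sharp$, since $\cI(w^2)$ is strictly convex, and at most one with $p>s^\sharp$.
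\end{proof}

\begin{theorem}\label{T3}
Let $\fe$ and $\fm$ be arbitrary. Suppose that $\sigma$ is not resonant and that $\Omega$ consists of solitons. Then $\dot\om\in L^2(0,\infty)$, and $\Omega$ is a single soliton, with angular velocity $\om_\infty$. If moreover $X_0-\beta a$ has compact support for some $a\in\R^3$, then there are $c,\gamma>0$ such that
\[
|\om(t)-\om_\infty|+\|X(t)-\beta\om_\infty-U(t)X_+\|\le ce^{-\gamma t}\qquad(t\ge0).
\]
\end{theorem}

\begin{proof}
\emph{The differentiated equation.} Since $|\sB(t)|\to p\ne s^\sharp$, the matrix $\mathsf D(t)=DW(\sB(t))$ is continuous for large $t$. Put $v=\dot s_{\rm b}$, so that $\dot\om=\mathsf Dv$. For $t>2R$ we have $K*\om=\kappa\om-C_+*\dot\om$. Hence \eqref{Volt} gives
\begin{equation}\label{sdot}
\dot s=\om\times(h-C_+*\dot\om),
\end{equation}
and therefore, for large $t$,
\[
\cL v:=v+K*(\mathsf Dv)+\om\times\big(C_+*(\mathsf Dv)\big)=f,\qquad f:=\om\times h-\dot h\in L^2 .
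\]

\emph{The frozen operator.} Replace $\om$ and $\mathsf D$ in $\cL$ by their values at a soliton with $|s|=\sigma$ and axis $e_3$. The result is a Fourier multiplier on $L^2(\R)$. It has the orthogonal eigenvectors $e_3$ and $(1,\mp i,0)$, with eigenvalues
\[
1+w'\hat K(\nu),\qquad 1+\frac{\hat K(\nu)\pm iw\,\hat C_+(\nu)}{I}.
\]
These are continuous, tend to $1$ at infinity, and are positive at $\nu=0$ by \eqref{Khat}.

Let $\nu\ne0$. If the first eigenvalue vanishes, then $\hat K(\nu)$ is real, so $\nu\in Z$. The eigenvalue with the plus sign vanishes exactly when the second equation in \eqref{res} holds. The imaginary part of that equation is $(\nu-w)\operatorname{Im}\hat K(\nu)=0$, and $\nu=w$ would give $I+\kappa=0$. So again $\nu\in Z$. The remaining eigenvalue is the conjugate of the previous one at $-\nu$. As $\sigma$ is not resonant, no eigenvalue vanishes. The frozen operators thus have a bounded inverse, with a bound independent of the axis.

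\emph{Localization.} For $\ell\ge2R$ put $J_j=[j\ell,(j+1)\ell]$ and $V_j=\int_{J_j}|v|^2$. The sequence $V_j$ is bounded by Proposition~\ref{Pwp}. Let $\eta_j$ be the piecewise linear cutoff that equals $1$ on $J_j$ and is supported in $J_{j-1}\cup J_j\cup J_{j+1}$. Put $\tilde J_j=\bigcup_{|i-j|\le2}J_i$. Then
\[
\|\cL(\eta_jv)-\eta_jf\|_{L^2}\le c\,\ell^{-1}\|v\|_{L^2(\tilde J_j)},
\]
with $c$ independent of $\ell$ and $j$. Every limit of translates of the solution is a soliton. So for fixed $\ell$, the coefficients of $\cL$ on $\tilde J_j$ differ from those of one frozen operator by $o(1)$ as $j\to\infty$. Choosing first $\ell$ and then $j$ large, we obtain
\[
V_j\le\frac1{10}\sum_{|i-j|\le2}V_i+c\int_{(j-1)\ell}^{(j+2)\ell}|f|^2 .
\]
Sum this over $m\le j\le M$. As $V_j$ is bounded, it follows that $\sum V_j<\infty$, so $\dot\om\in L^2$. Letting $M\to\infty$ gives, for large $m$,
\begin{equation}\label{tail}
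\sum_{j\ge m}V_j\le\frac12\sum_{j\ge m-2}V_j+3c\int_{(m-1)\ell}^\infty|f|^2 .
\end{equation}

\emph{Convergence of the axis.} Both $\phi$ and $C_+$ have integral zero, so they have compactly supported primitives $\Phi$ and $C_1$. The function $z=\Phi*y-C_1*\dot\om$ lies in $H^1(2R,\infty)$, and \eqref{sdot} reads $\dot s=\om\times\dot z$. Thus $s-\om\times z$ has the integrable derivative $-\dot\om\times z$. Since $z(t)\to0$, the spin $s(t)$ converges. By Lemma~\ref{Lprec}(b), $\Omega$ is one soliton.

\emph{The rate.} If $X_0-\beta a$ has compact support, then $h(t)=C(t)a+\beta^*U(t)(X_0-\beta a)$ vanishes for large $t$ by Huygens' principle. So does $f$. By \eqref{tail}, $\int_t^\infty|\dot\om|^2$ decays exponentially. Hence so do $\om(t)-\om_\infty$, $\|Y_\om(t)-\phi\,\om_\infty\|$ and $\psi(t)$. Now apply \eqref{out}.
\end{proof}

\begin{corollary}
Let the profile be non-arithmetic, and let the initial field differ from a soliton field by a compactly supported field. Exponential convergence to a soliton, as in Theorem~\ref{T3}, holds in each of these cases:

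\noindent{\rm(a)} \eqref{crit} has no solution, and $\sigma>0$ is not resonant;

\noindent{\rm(b)} the data are axisymmetric, $p\ne s^\sharp$, and the first equation in \eqref{res} has no solution $\nu\in Z$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{T2} and~\ref{T3}. In case (b), $v$ is parallel to the axis, so only the first eigenvalue enters the proof of Theorem~\ref{T3}.
\end{proof}

For non-arithmetic profiles, (b) replaces the condition $\|K\|_1<I_0$ of \cite[Proposition 3]{AK2} by the exclusion of finitely many spins. If mass and charge lie on the shell of radius $R$, no spin is excluded in (b), since $s^\sharp=\infty$ and $\hat K=0$ on $Z$.

\section{The zeros of the form factor}

\subsection{Piecewise polynomial profiles}

Call a profile \emph{piecewise polynomial} if it is the sum of finitely many shells and a density for which $|\xV|\fe$ is piecewise polynomial in $|\xV|$. We combine two theorems of Diophantine geometry; see also \cite{EG}.

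\begin{itemize}
\item \emph{Laurent} \cite{Laurent}. Let $P_1,\dots,P_m\in\C[x_1,\dots,x_d]$ be nonzero, let $\alpha_j\in(\C^*)^d$, and let $m\ge2$. Suppose that $\sum_jP_j(x)\alpha_j^x=0$ has infinitely many solutions $x\in\Z^d$ at which no proper nonempty subsum vanishes. Then $\alpha_1^x=\dots=\alpha_m^x$ for some nonzero $x\in\Z^d$.
\item \emph{Siegel--Mahler--Lang} \cite{Lang}. If the smooth complete model of an irreducible affine curve over $\C$ has at least three points at infinity, then the curve has only finitely many points with coordinates in a given finitely generated subring of $\C$.
\end{itemize}

\begin{proposition}\label{Ppoly}
A piecewise polynomial profile is non-arithmetic if and only if $Z$ contains no infinite arithmetic progression. The shell and the uniform ball are non-arithmetic.
\end{proposition}

\begin{proof}
A progression lies in a group with two generators. Conversely, suppose that $Z\cap\Gamma$ is infinite for some subgroup $\Gamma\cong\Z^d$. Since $\phi$ is piecewise polynomial, for some $k$ we have
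\[
z^kg(z)=\sum_jP_j(z)e^{ia_jz},
\]
with distinct real $a_j$ and nonzero polynomials $P_j$. Discard the finitely many zeros of the $P_j$. At each remaining $\nu\in Z\cap\Gamma$ the sum splits into minimal vanishing subsums, each with at least two terms. The splitting is the same on an infinite set $S\subset Z\cap\Gamma$.

Consider one subsum. By Laurent's theorem there is $\tau>0$ such that the differences of its exponents $a_j$ lie in $(2\pi/\tau)\Z$. So it equals $e^{iaz}\mathcal P(z,e^{2\pi iz/\tau})$ for a real $a$ and a nonzero polynomial $\mathcal P(z,u)$. After shrinking $S$, still keeping it infinite, the points $(\nu,e^{2\pi i\nu/\tau})$ with $\nu\in S$ lie on one irreducible component of $\mathcal P=0$.

Suppose that $u$ is not constant on this component, and embed its part $u\neq0$ by $(z,u,1/u)$. Our points have coordinates in a finitely generated ring. There are at least three points at infinity: a zero of $u$, a pole of $u$, and an accumulation point of our points, at which $z=\infty$ and $|u|=1$. This contradicts the Siegel--Mahler--Lang theorem. So the component is a line $u=u_0$. Hence $S$ lies in a coset of $\tau\Z$ on which the subsum vanishes identically.

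Repeat this for each subsum, and take $\nu\ne\nu'$ in the final set $S$. Then $\nu+(\nu'-\nu)\Z$ lies in all the cosets, so $g$ vanishes on it.

For the shell and the ball of radius $R$, with $x=\nu R$, the zeros satisfy $\tan x=x$ and $\tan x=3x/(3-x^2)$, respectively. In both cases large zeros converge modulo $\pi$. A progression of zeros would therefore have its step in $\pi\Z$. Then $\tan x$ would be constant along it, which neither equation allows.
\end{proof}

\subsection{Generic profiles}

\begin{proposition}\label{Pgen}
In the space of continuous profiles $\fe:[0,R]\to(-\infty,0]$ with the uniform metric, the non-arithmetic ones form a residual set.
\end{proposition}

\begin{proof}
It suffices to show that generically the positive zeros are linearly independent over $\mathbb Q$. Fix $k\in\Z^m\setminus\{0\}$ and $l\ge1$. Let $T$ be the compact set of tuples with $1/l\le\nu_1$, $\nu_j+1/l\le\nu_{j+1}$, $\nu_m\le l$ and $\sum k_j\nu_j=0$. The profiles whose form factor vanishes at all entries of some tuple in $T$ form a closed set. By Baire's theorem we need only show that it has empty interior.

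For distinct $\nu_j>0$ the functions $r^3j_1(\nu_jr)$ are linearly independent, by their power series and Vandermonde's determinant. By compactness there is a finite-dimensional space $\mathcal V$ of continuous functions such that the linear map from a profile in $\mathcal V$ to $(g(\nu_j))_j\in\R^m$ is onto for all tuples near $T$.

Fix a strictly negative profile $f$; these are dense. Consider the pairs consisting of $v\in\mathcal V$ and a tuple near $T$ with $\sum k_j\nu_j=0$, such that the form factor of $f+v$ vanishes at all $\nu_j$. They form a manifold of dimension $\dim\mathcal V-1$. Its projection to $\mathcal V$ has measure zero, so it misses arbitrarily small $v$.
\end{proof}

\subsection{An arithmetic profile with breathers}

\begin{proposition}\label{Pbr}
Let $\fe=-e/(2\pi R^2|\xV|)$ on the ball of radius $R$, and put $\kappa_1=\kappa\,(\frac5{2\pi^2}+\frac{15}{2\pi^4})$. Suppose that $I_0<\kappa_1<F'(1/R-)$, as holds for any sufficiently light mass shell of radius $R$. Then there are axisymmetric bound states of period $R$, with $\sigma>0$, in which $|\om|$ is not constant. Both conclusions of Theorem~\ref{T2} fail for them.
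\end{proposition}

\begin{proof}
Here $\phi$ is a multiple of $x(R-|x|)$. On $[-R,R]$ it has the Fourier series $\sum\phi_me^{im\pi x/R}$, where $m$ runs over the odd integers and $|\phi_m|$ is proportional to $|m|^{-3}$. Hence $\nu_n=2\pi n/R\in Z$ for all $n\ge1$. In \eqref{Kcomp} we may take $V=\sum\frac m{m+2n}\phi_me^{im\pi x/R}$. With sums over odd $m>0$, this gives
\[
\frac{\hat K(\nu_n)}\kappa=\frac{\sum m^{-4}(m^2-4n^2)^{-1}}{\sum m^{-6}}=-\frac5{2\pi^2n^2}-\frac{15}{2\pi^4n^4}.
\]
We have used partial fractions, the telescoping sum $\sum(m^2-4n^2)^{-1}=0$, and the values $\pi^2/8$, $\pi^4/96$, $\pi^6/960$ of $\sum m^{-2}$, $\sum m^{-4}$, $\sum m^{-6}$. Thus $\hat K(\nu_1)=-\kappa_1$, and the numbers $\hat K(\nu_n)$ are real and distinct.

Let $\mathcal X$ be the space of even, continuous, $R$-periodic real functions with mean zero. Convolution with $K$ maps $\mathcal X$ compactly into itself. Choose $c_0\in(0,1/R)$ with $F'(c_0)=\kappa_1$. For $(c,v)$ near $(c_0,0)$ in $\R\times\mathcal X$ put
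\[
\mathcal F(c,v)=F(c+v)-\langle F(c+v)\rangle+K*v\ \in\mathcal X .
\]
This map is smooth, and $\mathcal F(c,0)=0$. The operator $D_v\mathcal F(c_0,0)=\kappa_1+K*$ is Fredholm of index zero. Its kernel is spanned by $\cos\nu_1t$, and its range consists of the functions orthogonal to $\cos\nu_1t$. Moreover $\partial_cD_v\mathcal F(c_0,0)\cos\nu_1t=F''(c_0)\cos\nu_1t$ is not in the range.

These are the hypotheses of the Crandall--Rabinowitz theorem \cite{CR}. It gives zeros of $\mathcal F$ with $v\ne0$ arbitrarily near $(c_0,0)$. For $\om=(c+v)e_3$, the spin $s=(F(c+v)+K*(c+v))e_3$ is then constant and nonzero. All frequencies of $\om$ lie in $Z\cup\{0\}$, so $\psi\equiv0$ and \eqref{bs} holds.
\end{proof}

\section{Open problems}

Theorem~\ref{T2}(a) gives convergence only modulo rotations. Theorem~\ref{T3} removes the rotations when the limit is a nonresonant soliton. We have not shown that the axis converges when the limit is a precession or a resonant soliton, and we have no rate in those cases. For non-axisymmetric data with $\sigma=0$, we know only Theorem~\ref{T1} and, for non-arithmetic profiles, that the limiting bound states have constant $|\om|$.

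For arithmetic profiles, Theorem~\ref{T1} still applies and Proposition~\ref{Pbr} shows that new bound states can occur. It remains to classify them, and to decide whether every solution selects a single invariant torus.

\end{document}
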